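\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Construction of Doubly Periodic\\ Minimal Surfaces via Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
We give a short proof of the theorem of Connor and Weber that embedded doubly periodic minimal surfaces with parallel ends exist in 3-dimensional families, for every positive genus and every admissible number of ends. As in their work, the surfaces look like parallel planes joined by small catenoidal necks in a balanced configuration. We obtain the Weierstrass data from a pair of spinors given by a geometric series, which leaves three complex equations per neck. The configurations we need are the minima of a convex function.

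\section{Introduction}

A \emph{doubly periodic} minimal surface $M\subset\R^3$ is one that is preserved, together with its orientation, by a rank two lattice $\Lambda$ of translations. Suppose that $M/\Lambda$ is properly embedded and has finite topology. By work of Meeks and Rosenberg \cite{MR}, its ends are asymptotic to flat annuli. They are called top or bottom ends according to the side of the plane of $\Lambda$ on which they lie. When all ends are parallel, there are $N$ of each kind, and $N$ is even.

Parallel ends are impossible in genus 0 \cite{LM}. Examples of genus 1 are due to Karcher \cite{Ka} and Meeks and Rosenberg \cite{MR}, and were classified by P\'erez, Rodr\'iguez and Traizet \cite{PRT}. Wei \cite{We} found examples of genus 2, and Rossman, Thayer and Wohlgemuth \cite{RTW} of genus 3. Connor and Weber \cite{CW} then realized every remaining topological type. The purpose of this paper is to give a simpler proof of their result.

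\begin{theorem}[Connor--Weber]\label{thm:main}
Let $g\ge1$, and let $N\ge2$ be even. There is a 3-dimensional family of complete, embedded, doubly periodic minimal surfaces $M\subset\R^3$ whose quotients $M/\Lambda$ have genus $g$, $N$ top ends and $N$ bottom ends.
\end{theorem}

Our lattice $\Lambda$ is the full group of orientation preserving translations of $M$, except when $g=1$ and $N\ge4$. This exception is unavoidable, since such tori are finite covers of tori with four ends \cite{PRT}. We also reprove the general gluing theorem of \cite{CW}, which is Theorem \ref{thm:glue} below.

The plan of opening nodes at a balanced configuration and applying the implicit function theorem is Traizet's \cite{T1}, and the balance equations are those of \cite{CW}. In those papers, the height differential is defined by its periods. One has to extend it holomorphically to the noded surface, expand its integrals through the necks, and match its zeroes, which may be multiple, with the zeroes and poles of the Gauss map. A later version of the method \cite{T2,CCL} defines all three Weierstrass forms by their periods, and then has to solve the conformality equation.

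We use instead the spinor form of the Weierstrass representation (see \cite{KS}), and define both spinors by one explicit formula. Conformality is then an identity, there are no zeroes to match, and the behavior near the noded limit can be read off from the formula. Series of the kind we use are well known for differentials and Szeg\H{o} kernels on sewn Riemann surfaces \cite{Ya,TZ,GKN,HN}, and we borrow the idea from there. We also replace the hypergeometric polynomials, concatenations and rank computations of \cite{CW} by a convexity argument in the spirit of Stieltjes. The proofs use only elementary complex analysis and the finite-dimensional implicit function theorem.

Section 2 contains the precise statements, and Section 3 the balanced configurations. We define the Weierstrass data in Section 4, and set up and solve the period problem in Sections 5 and 6. Section 7 treats embeddedness and the geometry of the surfaces.

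\section{Results}

\subsection{The surfaces and their properties}

We write $\R^3=\C\times\R$ and place the surfaces so that their ends are horizontal. They depend on a small number $t>0$ and a complex number $T$. The lattice $\Lambda$ of $M_{t,T}$ is generated by
\[
(2\pi i,0)\qquad\text{and}\qquad (T,H),\qquad H=H(t,T)>0 .
\]
The quotient consists of $N$ sheets, and sheet $k$ is joined to sheet $k+1$ by $n_k$ necks. Here $N$ is even, $n_k\ge1$, and $n_{k+N}=n_k$. More precisely, the following will hold.

\begin{property}\label{p1}
$M_{t,T}/\Lambda$ is the union of domains $E_1,\dots,E_N$ and, for each $k$, of $n_k$ compact annuli that join $E_k$ to $E_{k+1}$. The Gauss map is injective on each annulus. The domain $E_k$ is a graph over the cylinder $\C/2\pi i\Z\cong\C^*$ with $n_{k-1}+n_k$ disks removed, and its two ends are asymptotic to horizontal flat annuli.
\end{property}

\begin{property}\label{p2}
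As $t\to0$ with $T$ fixed, $H\to0$ and the surfaces limit in the foliation of $\R^3$ by horizontal planes. The necks shrink to points $q_{k,j}(T)\in\C$, and converge to catenoids after rescaling. The quotients converge as Riemann surfaces to $N$ copies of $\C^*$ joined by nodes at the points $\exp q_{k,j}(T)$.
\end{property}

\begin{property}\label{p3}
If $M_{t',T'}$ is similar to $M_{t,T}$, then $t'=t$ and $T'\in\{\pm T,\pm\overline T\}+\frac{2\pi i}{n_1}\Z$.
\end{property}

Property \ref{p3} says that the family has dimension three even modulo similarities.

\subsection{The balance equations}

A \emph{configuration} of type $(n_1,\dots,n_N)$ and period $T$ consists of points $q_{k,j}\in\C$, for $k\in\Z$ and $1\le j\le n_k$, with $q_{k+N,j}=q_{k,j}+T$. We require that the points of any two consecutive levels $k$, $k+1$ are all distinct modulo $2\pi i$. Let
\[
K(z)=\tfrac12\coth\tfrac z2 .
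\]
This function is odd and $2\pi i$-periodic, has residue $1$ at $0$, and tends to $\pm\frac12$ as $\re z\to\pm\infty$. The \emph{force} on $q_{k,j}$ is
\begin{equation}\label{force}
F_{k,j}=\frac{2}{n_k^2}\sum_{l\ne j}K(q_{k,j}-q_{k,l})
-\sum_{k'=k\pm1}\frac1{n_kn_{k'}}\sum_{l=1}^{n_{k'}}K(q_{k,j}-q_{k',l}).
\end{equation}
For fixed $T$, we regard $F$ as a holomorphic map from an open subset of $\C^m$ to $\C^m$, where $m=n_1+\dots+n_N$. It is invariant under a common translation of all points.

\begin{definition}
A configuration is \emph{balanced} if $F=0$. It is \emph{non-degenerate} if $DF$ has complex rank $m-1$, that is, if its kernel consists of the common translations only.
\end{definition}

Since $e^q/(e^q-e^{q'})=\frac12+K(q-q')$, these are the forces and definitions of \cite{CW}, written in the variables $q_{k,j}=\log p_{k,j}$. (The surfaces there are positioned as the mirror images of ours under $z\mapsto\bar z$.)

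\begin{theorem}[Connor--Weber]\label{thm:glue}
Let $q$ be a non-degenerate balanced configuration with period $T_0$. For small $t>0$ and $T$ near $T_0$, there is a smooth family of connected, complete, properly embedded, doubly periodic minimal surfaces $M_{t,T}$ with Properties \ref{p1}--\ref{p3} and $q(T_0)=q$. The quotients have $2N$ ends and genus
\[
g=1+\sum_{k=1}^N(n_k-1).
\]
\end{theorem}

As $H>0$, the two ends of $E_k$ lie on opposite sides of the plane of $\Lambda$. So Theorem \ref{thm:main} follows by applying Theorem \ref{thm:glue} to the configuration of type $(1,\dots,1,g)$ provided by the next section.

\section{Examples}

\begin{proposition}\label{prop:config}
If $\gcd(n_1,\dots,n_N)=1$, there is a non-degenerate balanced configuration of type $(n_1,\dots,n_N)$ and period $0$.
\end{proposition}

\begin{proof}
Take real numbers $x_{k,1}<\dots<x_{k,n_k}$, periodic in $k$ with period $N$. Put $q_{k,j}=x_{k,j}$ for even $k$ and $q_{k,j}=x_{k,j}+\pi i$ for odd $k$. Since $K(x\pm\pi i)=\frac12\tanh\frac x2$, we have $F=-\nabla W$, where
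\[
W(x)=\sum_{k=1}^N\Bigg(\frac1{n_kn_{k+1}}\sum_{j,l}\log\cosh\frac{x_{k,j}-x_{k+1,l}}2
-\frac1{n_k^2}\sum_{j\ne l}\log\sinh\frac{|x_{k,j}-x_{k,l}|}2\Bigg).
\]
Both $\log\cosh$ and $-\log\sinh$ have positive second derivative. Hence the Hessian of $W$ is positive semidefinite, and its kernel consists of the common translations. As $F$ is holomorphic, its complex Jacobian matrix is minus this Hessian. So all these configurations are non-degenerate, and it suffices to show that $W$ attains a minimum.

Let $\Phi_k(s)$ be the fraction of the points $x_{k,1},\dots,x_{k,n_k}$ that are less than $s$. Counting the pairs separated by $s$ gives the classical identity
\[
\frac1{n_kn_{k'}}\sum_{j,l}|x_{k,j}-x_{k',l}|=\int_\R(\Phi_k+\Phi_{k'}-2\Phi_k\Phi_{k'})\,ds .
\]
We combine it with $\cosh\frac x2\ge\frac12e^{|x|/2}$ and $\sinh\frac{|x|}2\le e^{|x|/2}(1-e^{-|x|})$ to get
\[
W\ge\frac12\int_\R\sum_{k=1}^N(\Phi_k-\Phi_{k+1})^2\,ds
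+\sum_{k=1}^N\frac1{n_k^2}\sum_{j\ne l}\log\frac1{1-e^{-|x_{k,j}-x_{k,l}|}}-N\log2 .
\]
If all $\Phi_k(s)$ are equal, their value lies in $\bigcap_k\frac1{n_k}\Z=\Z$. This cannot happen for $\min x<s<\max x$. The integrand has only finitely many possible values, so the first term is at least a positive constant times $\max x-\min x$. The second term is non-negative and tends to infinity when two points of one level collide. Thus the sublevel sets of $W$ are compact modulo translations, and $W$ has a minimum.
\end{proof}

The proposition includes the types $(2,2n-1)$ of Conjecture 1 in \cite{CW}. Further solutions of the balance equations can be found in \cite{Co}.

\section{Weierstrass data}

We now start the proof of Theorem \ref{thm:glue}. Two holomorphic functions $u,v$ define a closed 1-form with values in $\C\times\R$,
\begin{equation}\label{omega}
\omega=\Big(u^2dz-\overline{v^2dz},\ \ 2\re(uv\,dz)\Big).
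\end{equation}
A primitive $X=(Z,h)$ of $\omega$ is harmonic, and it is conformal because $Z_z\overline{Z_{\bar z}}+h_z^2=0$. So it is a minimal immersion wherever $u\neq0$. Its tangent plane is vertical exactly where $|u|=|v|$. The pair $u=1$, $v=1/z$ gives the catenoid
\begin{equation}\label{cat}
z\mapsto\big(z+1/\bar z,\ 2\log|z|\big).
\end{equation}

\subsection{The Riemann surface}

For each $k\in\Z$ take a copy $S_k$ of $\C/2\pi i\Z$, called a \emph{sheet}. A \emph{neck} of level $k$ is a pair $\nu=(k,j)$ with $1\le j\le n_k$. It has two \emph{holes}, $\nu^-$ in $S_k$ and $\nu^+$ in $S_{k+1}$. If $e$ is one of them, $\tilde e$ denotes the other.

Besides $t$ near $0$ and $T$ near $T_0$, we use three complex parameters for each neck of level $k=1,\dots,N$:
\[
a_{\nu^-}\text{ and }a_{\nu^+}\text{ near }q_\nu,\qquad c_\nu\text{ near }1/n_k .
\]
We extend them to all necks so that the shift $k\mapsto k+N$ adds $T$ to $a$ and preserves $c$. The shift acts on the sheets by $z\mapsto z+T$. Put
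\[
c_{\nu^+}=c_\nu,\qquad c_{\nu^-}=-\overline{c_\nu},\qquad \rho_e=tc_e,\qquad\text{so that}\quad\rho_{\tilde e}=-\overline{\rho_e}.
\]

Fix $\delta\in(0,1)$ such that in each sheet the disks of radius $2\delta$ about the points $a_e$ are embedded and disjoint. Near $e$ we use the coordinate $w=z-a_e$, and near $\tilde e$ the coordinate $\tilde w=z-a_{\tilde e}$. Let $C_e$ be the circle $|w|=\delta$, oriented counterclockwise.

Let $U_k$ be $S_k$ without the disks $|w|\le|\rho_e|^2/\delta$. For $t>0$, identify the annulus $A_e=\{|\rho_e|^2/\delta<|w|<\delta\}$ with $A_{\tilde e}$ by
\begin{equation}\label{glue}
w\,\overline{\tilde w}=\rho_e^2 .
\end{equation}
This relation is symmetric in $e$ and $\tilde e$, and makes $C_e$ homotopic to $C_{\tilde e}$. The result is a Riemann surface $\Sigma$, with coordinate $z$ on the even sheets and $\bar z$ on the odd ones. It is covered by the sets
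\[
\Omega_k=S_k\setminus\bigcup_e\{|w|<|\rho_e|\}.
\]
Its quotient by the shift consists of $N$ cylinders joined by $m$ tubes, so it has $2N$ ends and genus $m-N+1$, as required.

\subsection{The spinors}

Let $B$ be the Banach space of shift invariant continuous functions on $\bigcup_eC_e$, with the maximum norm. The coordinates $w$ identify it with a space that does not depend on the parameters. Write $\langle\,\cdot\,\rangle$ for the mean over the circle $|\xi|=\delta$. For $\phi\in B$, define a holomorphic function on each $U_k$ by
\begin{equation}\label{L}
(L\phi)(z)=\sum_{e\text{ in }S_k}\rho_e\,\Big\langle K\big(z-a_e-\rho_e^2/\bar\xi\,\big)\;\overline{\phi(a_{\tilde e}+\xi)}\Big\rangle .
\end{equation}
By the mean value property,
\begin{equation}\label{L1}
(L1)(z)=\sum_{e\text{ in }S_k}\rho_eK(z-a_e).
\end{equation}

Restricting $L\phi$ to the circles makes $L$ a real-linear operator on $B$. The kernel of $L/t$ is a smooth function of all variables and parameters, also at $t=0$. In particular $\|L\|=O(t)$, and for small $t$ we can define
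\[
u=1-L^21+L^41-\cdots,\qquad v=Lu .
\]
Then
\begin{equation}\label{uv}
u=1-Lv,\qquad v=Lu,
\end{equation}
and these equations extend $u$ and $v$ holomorphically to every $U_k$. At distance more than $\delta/2$ from the points $a_e$, the functions $(u-1)/t^2$ and $v/t$ are smooth in $z$ and in all parameters, also at $t=0$.

\begin{proposition}\label{prop:glue}
Under the identification \eqref{glue}, let $\tilde u,\tilde v$ denote the values of $u,v$ at the corresponding point of $A_{\tilde e}$. Then
\begin{equation}\label{trans}
u^2dw=-\overline{\tilde v^2d\tilde w},\qquad
v^2dw=-\overline{\tilde u^2d\tilde w},\qquad
uv\,dw=\overline{\tilde u\tilde v\,d\tilde w}.
\end{equation}
Consequently, $\omega$ is a well-defined 1-form on $\Sigma$.
\end{proposition}

\begin{proof}
For a function $\phi$ that is holomorphic on the disjoint union of the annuli, define another such function by
\[
\phi^*(a_e+w)=\frac{\rho_e}{w}\,\overline{\phi(a_{\tilde e}+\tilde w)} .
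\]
From $\rho_{\tilde e}=-\overline{\rho_e}$ and \eqref{glue} we get $\phi^{**}=-\phi$. Split the Laurent series on each annulus as $\phi=\phi_++\phi_-$, where $\phi_-$ contains the negative powers.

Let $\phi$ be $u$ or $v$, and write $\phi=\sum\phi_n\tilde w^n$ on $A_{\tilde e}$. On $A_e$, only the pole of $K$ in the summand $e$ of \eqref{L} contributes negative powers of $w$. Therefore
\[
(L\phi)_-=\rho_e\Big\langle\frac{\overline{\phi(a_{\tilde e}+\xi)}}{w-\rho_e^2/\bar\xi}\Big\rangle
=\sum_{n\ge0}\overline{\phi_n}\,\frac{\rho_e^{2n+1}}{w^{n+1}}=(\phi_+)^* .
\]
So \eqref{uv} gives $v_-=(u_+)^*$ and $u_-=-(v_+)^*$. Applying $*$ to the second equation gives $v_+=(u_-)^*$. Hence $v=u^*$ and $u=-v^*$. Since $\overline{d\tilde w}=-\rho_e^2\,dw/w^2$, this implies \eqref{trans}.
\end{proof}

\section{The period conditions}

Write $R_e(\phi)=\frac1{2\pi i}\int_{C_e}\phi\,dz$. By \eqref{trans},
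\[
R_e(u^2)=\overline{R_{\tilde e}(v^2)},\qquad R_e(uv)=-\overline{R_{\tilde e}(uv)} .
\]
For each neck we define
\[
\gamma_\nu=\frac{R_{\nu^+}(uv)}{t},\qquad
\cF_\nu=\frac{R_{\nu^+}(v^2)+R_{\nu^-}(v^2)}{2t^2}.
\]
These are smooth functions of the parameters, also at $t=0$. For $e=\nu^\pm$, the period around the neck is
\begin{equation}\label{Aper}
\int_{C_e}\omega=\Big(2\pi i\big(R_e(u^2)+\overline{R_e(v^2)}\big),\ -4\pi\im R_e(uv)\Big)
=\big(4\pi it^2\,\overline{\cF_\nu},\ -4\pi t\im\gamma_\nu\big).
\end{equation}

Next we look at the ends. By \eqref{L}, $L\phi$ extends holomorphically to the two ends of $S_k$ and takes opposite values there. So $u\to1\pm\alpha_k$ and $v\to\pm\beta_k$ as $\re z\to\pm\infty$, for some $\alpha_k,\beta_k\in\C$. Summing over the holes of $S_k$, the residue theorem gives
\begin{equation}\label{res}
\sum_eR_e(u^2)=4\alpha_k,\qquad\sum_eR_e(uv)=2\beta_k,\qquad\sum_eR_e(v^2)=0 .
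\end{equation}
The last equation shows that for all values of the parameters,
\begin{equation}\label{sum}
\sum_{k=1}^N\sum_{j=1}^{n_k}\cF_{k,j}=0 .
\end{equation}

Finally, the primitives of $\omega$ on adjacent sheets have to agree on the necks. Put $\omega_0=\omega-(dz,0)$. In each sheet, choose a base point $o_k$ and paths from $o_k$ to the points $a_e+\delta$ that avoid the disks $|w|<\delta$. We choose them shift invariant and smooth in the parameters. Continuing each path once around $C_e$ defines $\int_{o_k}^z\omega_0$ for $z\in C_e$. For $t>0$ let
\begin{equation}\label{Y}
Y_e=(a_e,0)+\Big\langle\int_{o_k}^{a_e+\xi}\omega_0\Big\rangle
-\Big(R_e(u^2)-\overline{R_e(v^2)},\ 2\re R_e(uv)\Big)\log\frac{\delta}{|\rho_e|}.
\end{equation}
This will be the center of the neck as seen from the sheet of $e$.

\begin{proposition}\label{prop:per}
Let $t>0$. Suppose that there are real numbers $H_k$ such that for every $k$ and every neck $\nu$ of level $k$,
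\begin{equation}\label{cond}
\cF_\nu=0,\qquad\gamma_\nu\in\R,\qquad\sum_{j=1}^{n_k}\gamma_{k,j}=1,\qquad
Y_{\nu^-}-Y_{\nu^+}=(0,H_{k+1}-H_k).
\end{equation}
Then the formulas
\[
X=(Z,h)=(z,H_k)+\int_{o_k}^z\omega_0\qquad\text{on }U_k
\]
define a map $X:\Sigma\to(\C/2\pi i\Z)\times\R$. The function $X-(z,H_k)$ extends harmonically to the ends of $U_k$. The shift changes $X$ by $(T,H)$, where $H=H_N-H_0$.
\end{proposition}

\begin{proof}
By \eqref{Aper}, $\omega_0$ has no period on any $C_e$, and $R_e(u^2)=-\overline{R_e(v^2)}$. So \eqref{res} gives $\alpha_k=0$ and
\[
2\beta_k=t\sum_j\gamma_{k-1,j}-t\sum_j\gamma_{k,j}=0 .
\]
Thus $u-1$ and $v$ vanish at the ends, and $\omega_0$ extends across them. It is therefore exact on $U_k$.

Let $Y(r)$ be the mean of $X|_{U_k}$ over the circle $|w|=r$ at a hole $e$ of $S_k$. Then $rY'(r)$ is the mean of $wX_w+\bar wX_{\bar w}$, which by \eqref{omega} is the constant vector that multiplies the logarithm in \eqref{Y}. Hence $Y(|\rho_e|)=Y_e+(0,H_k)$.

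On a neck, the two definitions of $X$ differ by a constant, by Proposition \ref{prop:glue}. The last condition in \eqref{cond} says that they have the same mean on the middle circle $|w|=|\tilde w|=|\rho_e|$. So they agree. The same condition shows that $H_{k+1}-H_k$ is $N$-periodic, which gives the final claim.
\end{proof}

\section{Solving the period problem}

\begin{proposition}\label{prop:solve}
For small $t\ge0$ and $T$ near $T_0$, there are parameters $a(t,T)$, $c(t,T)$ such that \eqref{cond} holds whenever $t>0$. They are continuous in $(t,T)$, and smooth for $t>0$. At $t=0$ we have $c_\nu=1/n_k$ and $a_{\nu^-}=a_{\nu^+}=q_\nu(T)$, where $q(T)$ is a balanced configuration and $q(T_0)=q$.
\end{proposition}

\begin{proof}
Recall that $(u-1)/t^2$ and $v/t$ are smooth along the paths and circles used in \eqref{Y}. Thus
\begin{gather*}
Y_{\nu^-}-Y_{\nu^+}=\Big(\cD_\nu,\ 4t\big(|\log t|\re\gamma_\nu+\mu_\nu\big)\Big),\\
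\cD_\nu=a_{\nu^-}-a_{\nu^+}+t^2(\kappa_\nu+\lambda_\nu\log t),
\end{gather*}
where $\kappa_\nu,\lambda_\nu,\mu_\nu$ are smooth in all parameters, also at $t=0$, and $\mu_\nu$ is real. Let $\mu_k$ be the average of the $\mu_\nu$ over level $k$, and put
\[
\cE_\nu=\gamma_\nu-\frac1{n_k}+\frac{\mu_\nu-\mu_k}{|\log t|}.
\]
If $\cE=0$, then the $\gamma_\nu$ are real, they add up to $1$ on each level, and $|\log t|\gamma_\nu+\mu_\nu$ depends only on the level. So \eqref{cond} follows from the system
\[
\cE=0,\qquad\cD=0,\qquad\cF=0 .
\]

These functions and their derivatives with respect to $(a,c)$ extend continuously to $t=0$. There $u=1$ and $v/t=\sum_ec_eK(z-a_e)$ by \eqref{L1}. Since $K(z)=1/z+O(z)$, we find at $t=0$
\[
\cE_\nu=c_\nu-\frac1{n_k},\qquad
\cD_\nu=a_{\nu^-}-a_{\nu^+},\qquad
\cF_\nu=\sum_{e=\nu^\pm}\sum_{d}c_ec_dK(a_e-a_d),
\]
where $d$ runs over the other holes in the sheet of $e$. When the first two expressions vanish, the third is the force \eqref{force} of the configuration $a_{\nu^-}=a_{\nu^+}$. So $a_{\nu^\pm}=q_\nu$, $c_\nu=1/n_k$ solves the system at $(t,T)=(0,T_0)$.

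Fix $a_{(1,1)^-}=q_{1,1}$. This leaves $3m-1$ complex unknowns, and by \eqref{sum} the system takes values in a space of the same dimension. A vector in the kernel of the linearization has $\dot c=0$, $\dot a_{\nu^-}=\dot a_{\nu^+}$ and $DF(\dot a)=0$. By non-degeneracy, $\dot a$ is a common translation, and hence zero. We now apply the implicit function theorem, in the version that requires only continuity in the parameters $(t,T)$. It yields a continuous solution, which is smooth for $t>0$ because the system is.
\end{proof}

\section{Embeddedness and Properties \ref{p1}--\ref{p3}}

From now on the parameters are those of Proposition \ref{prop:solve}, and $t>0$ is small. All estimates are uniform in $T$ near $T_0$ and, by periodicity, in $k$. For a neck $\nu$ of level $k$, the equations just solved give
\begin{equation}\label{sol}
\gamma_\nu\to\frac1{n_k},\qquad a_{\nu^+}-a_{\nu^-}=O(t),\qquad H_{k+1}-H_k=4t\gamma_\nu|\log t|+O(t).
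\end{equation}
In particular $H>0$ and $H\to0$. Let $\ell_k=\frac12(H_k+H_{k+1})$. On the neck $\nu$ we use the coordinate $\zeta=w/\rho_e$, where $e=\nu^+$, and put $\mathcal N_\nu(r)=\{1/r\le|\zeta|\le r\}$.

\begin{lemma}\label{lem:est}
The following hold as $t\to0$.
\begin{enumerate}
\item[(a)] On $\Omega_k$ we have $u=1+O(t)$ and $Z=z+O(t)$.
\item[(b)] On $\Omega_k$, outside the disks $|w|<\delta$, we have $v=O(t)$ and $h=H_k+O(t)$.
\item[(c)] At a hole $e=\nu^\pm$ of a neck of level $k$, and for $|\rho_e|\le|w|\le\delta$,
\[
v=\rho_e/w+O(t),\qquad h=\ell_k\pm2t\gamma_\nu\log(|w|/t)+O(t).
\]
\item[(d)] For fixed $r$, a translate of $\frac{n_k}{t}X$ converges smoothly on $\mathcal N_\nu(r)$ to the catenoid \eqref{cat}, in the coordinate $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B$ we have $v=O(t)$ and $u-1=O(t^2)$. Insert this into $u=1-Lv$ and $v=L1+L(u-1)$. Outside the disks, the values of $K$ in \eqref{L} are bounded, so $u=1+O(t^2)$ and $v=O(t)$ there. Thus $X-(z,H_k)=O(t)$ on the circles $C_e$, and by the maximum principle everywhere outside the disks.

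For $2|\rho_e|^2/\delta\le|w|\le\delta$, the values of $K$ in \eqref{L} are $O(1/|w|)$. With \eqref{L1} this gives
\[
u=1+O(t^2/|w|),\qquad v=\rho_e/w+O(t).
\]
So $u\to1$ and $v\to1/\zeta$ locally uniformly in $\zeta\in\C^*$. Since $\rho_{\nu^+}/t\to1/n_k$, this proves (d).

For $|\rho_e|\le|w|\le\delta$ we get $|d(Z-z)|=O(t^2/|w|^2)$ and $uv=\rho_e/w+O(t)$. Integrating over $|w|=|\rho_e|$ shows that $\rho_e$ differs from $R_e(uv)=\pm t\gamma_\nu$ by $O(t^2)$. Hence $uv=\pm t\gamma_\nu/w+O(t)$. Integrating radially from $C_e$ and using \eqref{sol} gives the remaining estimates for $Z$ and $h$.
\end{proof}

Let $E_k\subset\Omega_k$ be the complement of the disks $|w|<2|\rho_e|$.

\begin{proposition}\label{prop:emb}
For small $t>0$, the map $X$ is a proper minimal embedding, and $X(E_k)$ is a graph.
\end{proposition}

\begin{proof}
By (a), $u$ does not vanish on $\Omega_k$, so $X$ is a minimal immersion. By (b), (c) and \eqref{sol},
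\begin{equation}\label{slab}
\ell_{k-1}-O(t)\le h\le\ell_k+O(t)\qquad\text{on }\Omega_k ,
\end{equation}
and the gaps $\ell_k-H_k$ and $H_k-\ell_{k-1}$ are of order $t|\log t|$. Together with (a), this shows that $X$ is proper.

On $E_k$ we have $|d(Z-z)|\le|u^2-1|+|v|^2\le\frac14+O(t)\le\frac12$. Two points at distance $s$ in the preimage of $E_k$ in $\C$ are joined there by a path of length at most $\pi s/2$: follow the segment, and replace chords of the removed disks by the shorter arcs. Along this path $Z-z$ changes by at most $\pi s/4<s$. So $Z$ is an injective local diffeomorphism on $E_k$.

Suppose that $X(P)=X(P')$ for distinct points $P\in\Omega_k$ and $P'\in\Omega_{k'}$ with $k\le k'$. By (a), their $z$-coordinates differ by $O(t)$. If $k=k'$, one of the points lies outside $E_k$, so both are within $O(t)$ of the same point $a_e$. If $k<k'$, then \eqref{slab} forces $k'=k+1$ and $h(P)=\ell_k+O(t)$. By (b) and (c), $P$ is then within $O(t)$ of $a_{\nu^-}$ for a neck $\nu$ of level $k$, and by \eqref{sol}, $P'$ is within $O(t)$ of $a_{\nu^+}$.

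In both cases $P$ and $P'$ lie in one $\mathcal N_\nu(r)$, with $r$ independent of $t$. But by (d), $X$ is an embedding on this compact annulus for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $M_{t,T}$ be the preimage of $X(\Sigma)$ in $\R^3$. It is properly embedded, and hence complete. It is connected, because a loop around a sheet has period $(2\pi i,0)$. By Proposition \ref{prop:per}, it is invariant under $\Lambda$, its ends are asymptotic to horizontal flat annuli, and $M_{t,T}/\Lambda$ is the quotient of $\Sigma$ by the shift.

\emph{Property \ref{p1}.} The surface $\Sigma$ is the union of the $E_k$ and the annuli $\mathcal N_\nu(2)$. By (d), the Gauss map is injective on these annuli. The map $Z$ embeds $E_k$ properly in the cylinder and takes its boundary to $n_{k-1}+n_k$ small Jordan curves, so its image is their common exterior.

\emph{Property \ref{p2}.} By Lemma \ref{lem:est}, $X=(z,H_k)+O(t)$ away from the holes, and the gaps between the heights $H_k$ tend to $0$. The statement about the necks follows from (a), (c) and (d). The conformal limit is given by \eqref{glue}, since $\rho_e\to0$ and $a_{\nu^\pm}\to q_\nu(T)$.

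\emph{Property \ref{p3}.} By (d) and the graph property, the points of $M_{t,T}$ with vertical tangent plane form closed curves, one on each neck. We call them \emph{waists}, and the waists of level $k$ the $k$-th \emph{row}. Waists have diameter of order $t$. Their heights differ by $O(t)$ within a row, and by at least a constant times $t|\log t|$ between rows. Row $k$ is periodic under $(2\pi i,0)$. One period of it has $n_k$ waists and total vertical flux $4\pi t\sum_j\gamma_{k,j}=4\pi t$.

A similarity from $M_{t,T}$ to $M_{t',T'}$ preserves the vertical direction, which is the limit normal at the ends. So it maps waists to waists and rows to rows, keeping or reversing their order. Comparing the densest rows shows that it is an isometry, with horizontal linear part $z\mapsto\pm z$ or $z\mapsto\pm\bar z$. Comparing fluxes gives $t=t'$. The image of $(T,H)$ is a period of $M_{t',T'}$ that shifts the rows by $\pm N$, so it differs from $\pm(T',H')$ by a horizontal period. A horizontal period preserves row $1$, and therefore lies in $\frac{2\pi i}{n_1}\Z$. This proves Property \ref{p3}.
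\end{proof}

This completes the proof of Theorem \ref{thm:main} as well. It remains to check the claim of the introduction that $\Lambda$ is maximal for the type $(1,\dots,1,g)$ when $g\ge2$ or $N=2$. An orientation preserving translation of $M_{t,T}$ shifts the rows by some integer $s$, and then $n_{k+s}=n_k$ for all $k$. Moreover $s$ is even, because the normal along the waists points inward and outward on alternate rows. In both cases $N$ divides $s$. After composing with an element of $\Lambda$, the translation maps a waist of row $1$ to itself, since $n_1=1$. It is then the identity.

\begin{thebibliography}{99}

\bibitem{CCL} H. Chen, P. Connor and K. Li, Catenoid limits of singly periodic minimal surfaces with Scherk-type ends, \emph{Pacific J. Math.} 325 (2023), 11--46.

\bibitem{Co} P. Connor, A note on balance equations for doubly periodic minimal surfaces, \emph{Math. J. Okayama Univ.} 59 (2017), 117--130.

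\bibitem{CW} P. Connor and M. Weber, The construction of doubly periodic minimal surfaces via balance equations, \emph{Amer. J. Math.} 134 (2012), 1275--1301; arXiv:1001.2496.

\bibitem{GKN} S. Grushevsky, I. Krichever and C. Norton, Real-normalized differentials: limits on stable curves, arXiv:1703.07806.

\bibitem{HN} X. Hu and C. Norton, General variational formulas for Abelian differentials, arXiv:1706.05366.

\bibitem{Ka} H. Karcher, Embedded minimal surfaces derived from Scherk's examples, \emph{Manuscripta Math.} 62 (1988), 83--114.

\bibitem{KS} R. Kusner and N. Schmitt, The spinor representation of surfaces in space, preprint, 1996.

\bibitem{LM} H. Lazard-Holly and W. H. Meeks III, Classification of doubly-periodic minimal surfaces of genus zero, \emph{Invent. Math.} 143 (2001), 1--27.

\bibitem{MR} W. H. Meeks III and H. Rosenberg, The global theory of doubly periodic minimal surfaces, \emph{Invent. Math.} 97 (1989), 351--379.

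\bibitem{PRT} J. P\'erez, M. M. Rodr\'iguez and M. Traizet, The classification of doubly periodic minimal tori with parallel ends, \emph{J. Differential Geom.} 69 (2005), 523--577.

\bibitem{RTW} W. Rossman, E. C. Thayer and M. Wohlgemuth, Embedded, doubly periodic minimal surfaces, \emph{Experiment. Math.} 9 (2000), 197--219.

\bibitem{T1} M. Traizet, Adding handles to Riemann's minimal surfaces, \emph{J. Inst. Math. Jussieu} 1 (2002), 145--174.

\bibitem{T2} M. Traizet, On the genus of triply periodic minimal surfaces, \emph{J. Differential Geom.} 79 (2008), 243--275.

\bibitem{TZ} M. P. Tuite and A. Zuevsky, The Szeg\H{o} kernel on a sewn Riemann surface, arXiv:1002.4114.

\bibitem{We} F. Wei, Some existence and uniqueness theorems for doubly periodic minimal surfaces, \emph{Invent. Math.} 109 (1992), 113--136.

\bibitem{Ya} A. Yamada, Precise variational formulas for abelian differentials, \emph{Kodai Math. J.} 3 (1980), 114--143.

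\end{thebibliography}

\end{document}
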